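\documentclass[amsmath,amssymb,aps]{revtex4-1}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gKP}{\gamma_{\rm KP}}
\newcommand{\gLW}{\gamma_{\rm LW}}

\begin{document}

\title{The topological entanglement entropy of the punctured horizon in loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological entanglement entropy is a standard probe of topological order. It has been proposed that the logarithmic correction to black hole entropy in loop quantum gravity is this quantity, evaluated in a Chern-Simons ground state. A horizon is far from that state, since it carries a macroscopic number of punctures. Starting from the entropy formula of topological field theory, we calculate the Kitaev-Preskill and Levin-Wen entropies in the horizon state itself. For every anyon model we obtain an exact relation between the Levin-Wen entropy and the number of states. For the $SU(2)$ black hole of area $a$ we prove, uniformly in the level $k\ge2$, that $\gKP=\frac32\ln k+O(1)$ and $\gLW=\frac32\ln\max(1,k/\sqrt a)+O(1)$. At every level the correction to the area law is $-2(\gKP-\gLW)+O(1)$, so it measures the topological entanglement that the punctures screen. For $k\propto a$ half of this entanglement survives on the scale of the whole horizon, and $\gLW=\frac34\ln a+O(1)$. The earlier proposal holds for a growing level if and only if $k$ is of order $a$.
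\end{abstract}

\keywords{Loop quantum gravity; topological order; topological entanglement entropy; Chern-Simons theory}
\maketitle

\section{Introduction}

A topologically ordered phase \cite{wen} has no local order parameter, but it can be recognized from its entanglement. In two dimensions there are two standard ways to do this:
\begin{enumerate}
\item the Kitaev-Preskill entropy $\gKP$, obtained from a disc cut into three sectors \cite{kp};
\item the Levin-Wen entropy $\gLW$, half the conditional mutual information of an annulus \cite{lw}.
\end{enumerate}
In a ground state both equal $\ln\D$, where $\D$ is the total quantum dimension. They have also been studied in three-dimensional gravity \cite{mv,bc}.

In loop quantum gravity the horizon of a four-dimensional black hole carries a $U(1)$ or $SU(2)$ Chern-Simons theory \cite{abck,enp}, whose punctures behave as anyons \cite{pithis}. Wang \cite{wang1,wang2} observed that when the level $k$ is proportional to the area $a$, the number $-\ln\D$ reproduces the corrections $-\frac12\ln a$ \cite{meissner} and $-\frac32\ln a$ \cite{km}. He concluded that the correction is the topological entanglement entropy, and that the black hole has topological order. This argument uses the ground state value and does not evaluate an entropy in the state with punctures. The difference matters, because a gas of anyons can destroy topological order \cite{cc,ipap}. Moreover, the level may be treated as a free parameter \cite{enpp}, and at fixed level there is no $\ln a$ term \cite{mitra}.

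Several related results are known. Livine and Terno \cite{lt} studied horizons made of equal spins, with ordinary $SU(2)$ recoupling ($k=\infty$). They identified the logarithmic correction with the mutual information of two halves of the horizon. Iblisdir et al.\ \cite{ipap} expressed the topological mutual information of thermal Abelian quantum doubles as a relative entropy of charge distributions, and conjectured this in general; see \cite{rz,soares} for string-nets. They also noticed that the Kitaev-Preskill combination can stay non-zero when this quantity vanishes. Yauk, Hackl and Hahn \cite{yhh} obtained the bipartite entropy of random states of anyon chains and its large-size expansion for a fixed anyon model.

Here we evaluate both entropies in the microcanonical horizon ensemble, with all spins and the exact area spectrum. The level may depend on the area in any way, and the annulus may contain a finite fraction of the punctures. For $SU(2)$ the result is
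\begin{equation}\label{main}
\begin{gathered}
\gKP=\tfrac32\ln k+O(1),\qquad \gLW=\tfrac32\ln\max\Big(1,\frac{k}{\sqrt a}\Big)+O(1),\\
S=\lambda_k a-2(\gKP-\gLW)+O(1),
\end{gathered}
\end{equation}
where $S$ is the black hole entropy and $\lambda_ka$ is its area term. The estimate of the number of states is only a step in the proof; the new statements are those about the two entanglement entropies. In the next section we derive an exact identity for any anyon model. We then evaluate it for fixed spins, and finally sum over the spins.

\section{The topological entanglement entropy for a punctured sphere}

Let the horizon be a sphere $\Sigma$ with $n$ punctures, and let the Chern-Simons theory be described by a unitary modular category. Its charges $c$ have quantum dimensions $d_c$, and $\D^2=\sum_cd_c^2$. Puncture $i$ carries an object $W_i$, which is a charge or a direct sum of charges. For a region $X$ we write $\bar X$ for its complement, $W_X=\bigotimes_{i\in X}W_i$, and $d(X)$ for the quantum dimension of $W_X$. The horizon state is the maximally mixed state on $\mathcal H=\Hom(1,W_\Sigma)\neq0$. Its entropy is
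\begin{equation}\label{dS}
\ln\dim\mathcal H=\ln d(\Sigma)+\delta S,\qquad \delta S=\ln q,\qquad q=\frac{\dim\mathcal H}{d(\Sigma)}\le1 .
\end{equation}
The first term is a sum over punctures, and $\delta S$ is the correction.

Our physical input is the entropy formula of topological field theory \cite{dong}, in the general form given by Bonderson, Knapp and Patel \cite{bkp}. Suppose that $X$ is bounded by circles $b$ of lengths $L_b$ which avoid the punctures. Its reduced state is block diagonal in the charges $c=(c_b)$ of these circles. Let $p_X(c)$ be their probability, and $\rho_c$ the normalized state on the fusion space of $X$ with these boundary charges. Then, in the topological limit,
\begin{equation}\label{bkp}
S(X)=\sum_b\big(\alpha L_b-\ln\D+\langle\ln d_{c_b}\rangle\big)+\sum_cp_X(c)\big[S(\rho_c)-\ln p_X(c)\big],
\end{equation}
where $S(\rho_c)$ is the von Neumann entropy and $\alpha$ is not universal.

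Divide the sphere into an inner disc $P$, an annulus $Y$ and an outer disc $Q$. Cut $Y$ into four arcs $A,B_1,C,B_2$ in cyclic order, and put $B=B_1\cup B_2$. Independently, cut the disc $\bar Q$ into three sectors $X_1,X_2,X_3$. The two entropies are
\begin{align}
2\gLW&=S(AB)+S(BC)-S(B)-S(Y),\label{defLW}\\
-\gKP&=\sum_iS(X_i)-\sum_{i<j}S(X_iX_j)+S(\bar Q).\label{defKP}
\end{align}
The terms $\alpha L_b$ cancel in both, and we drop them.

Let $X$ be a union of disjoint discs, with total charges $c=(c_1,\dots,c_\ell)$. We identify $c$ with $c_1\otimes\dots\otimes c_\ell$. Let $N_X(c)$ be the product over the discs of the multiplicity of $c_b$ in the punctures of that disc. Define
\begin{equation}\label{muq}
\mu_X(c)=\frac{d_cN_X(c)}{d(X)},\qquad q_X(c)=\frac{\dim\Hom(1,c\otimes W_{\bar X})}{d_c\,d(\bar X)}\le1 .
\end{equation}
Here $\mu_X$ is the usual fusion probability of independently created anyons \cite{shi}, and $q_X(c)$ is the probability that all of them fuse to the vacuum, given $c$. Counting states gives $p_X=\mu_Xq_X/q$. With $\eta(y)=y\ln y$, the relative entropy of $p_X$ with respect to $\mu_X$ is
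\begin{equation}\label{R}
R(X)=\sum_c\mu_X(c)\,\eta\Big(\frac{q_X(c)}q\Big),\qquad 0\le R(X)\le\ln\frac{\max_cq_X(c)}q\le-\delta S .
\end{equation}
It vanishes if $X$ contains no puncture.

\begin{theorem}\label{exact}
For every anyon model and every distribution of the punctures over the regions,
\begin{gather}
2\gLW=2\ln\D+\delta S+\Delta,\qquad 0\le\Delta\le R(\bar P)+R(\bar Q),\label{sum}\\
|\gKP-\ln\D|\le2R(\bar Q).\label{kpb}
\end{gather}
If the annulus contains no puncture, then $\Delta=R(\bar P)+R(\bar Q)$.
\end{theorem}

\begin{proof}
We first show that $R(X)\le R(X')$ if $X$ lies in a disc $X'$. The matrix
\[
T(c,e)=\frac{d_e\dim\Hom(e,c\otimes W_{X'\setminus X})}{d_c\,d(X'\setminus X)}
\]
is non-negative and satisfies $\sum_eT(c,e)=1$. Associativity of fusion gives
\begin{equation}\label{markov}
\mu_{X'}(e)=\sum_c\mu_X(c)T(c,e),\qquad q_X(c)=\sum_eT(c,e)q_{X'}(e).
\end{equation}
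The claim follows from the convexity of $\eta$.

For a union of $\ell$ discs, $\rho_c$ is maximally mixed on a space of dimension $N_X(c)$. Since $d_cN_X(c)/p_X(c)=d(X)q/q_X(c)$, Eq.~(\ref{bkp}) becomes
\begin{equation}\label{disc}
S(X)=\ln d(X)-\ell\ln\D-R(X).
\end{equation}

For the annulus let $c$ and $e$ be the charges of $P$ and $Q$. The block $(c,e)$ is maximally mixed, with dimension $N_Y(c,e)=\dim\Hom(1,c\otimes W_Y\otimes e)$ and probability $p_Y=N_P(c)N_Y(c,e)N_Q(e)/\dim\mathcal H$. By (\ref{muq}), $N_P(c)=d_c\,d(P)\,q_{\bar P}(\bar c)$, and similarly for $Q$. Hence
\[
\frac{d_cd_eN_Y(c,e)}{p_Y(c,e)}=\frac{d(Y)}{q}\cdot\frac{q}{q_{\bar P}(\bar c)}\cdot\frac{q}{q_{\bar Q}(\bar e)} .
\]
Averaging the logarithm, we obtain
\begin{equation}\label{ann}
S(Y)=\ln d(Y)-2\ln\D-\delta S-R(\bar P)-R(\bar Q).
\end{equation}
Insert (\ref{disc}) and (\ref{ann}) into (\ref{defLW}). The additive terms $\ln d$ cancel, and the equality in (\ref{sum}) holds with
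\begin{equation}\label{Delta}
\Delta=\big[R(\bar P)-R(AB)\big]+\big[R(\bar Q)-R(BC)\big]+R(B).
\end{equation}
The inclusions $AB\subset\bar P$ and $BC\subset\bar Q$ give $\Delta\ge0$, and $B\subset AB$ gives the upper bound. If $Y$ has no puncture, $R(AB)=R(BC)=R(B)=0$.

In the same way $\gKP-\ln\D=\sum_iR(X_i)-\sum_{i<j}R(X_iX_j)+R(\bar Q)$. By monotonicity this lies between $-2R(\bar Q)$ and $R(\bar Q)$.
\end{proof}

So the punctures can lower $2\gLW$ from its ground state value by at most $|\delta S|$. When $Y$ has no puncture, Eq.~(\ref{bkp}) also gives, for any state,
\begin{equation}\label{KL}
2\gLW=D(p_P\|\pi):=\sum_cp_P(c)\ln\frac{p_P(c)}{\pi_c},\qquad \pi_c=\frac{d_c^2}{\D^2}.
\end{equation}
This is the relative entropy that appears in \cite{ipap}. Below we use the densities
\begin{equation}\label{f}
f_X(c)=\frac{\mu_X(c)}{\pi_c},\qquad F=f_\Sigma(1)=\D^2q .
\end{equation}
For a disc $X$ we have $q_X(c)/q=f_{\bar X}(\bar c)/F$.

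\section{The topological entanglement entropy for $U(1)$ and $SU(2)$ horizons}

The bulk spin network assigns a spin $j_i\ge\frac12$ to each puncture. In this section the spins are fixed, and we write $m_i=2j_i+1$. Choose a constant $M$. We call a set of $N\geq1$ punctures \emph{regular} if at least $N/M$ of them have spin $\frac12$ and $\sum m_i^4\le MN$. We call a configuration \emph{regular} if $\sum_ij_i$ is an integer, the sets $\Sigma,P,Q$ are regular, and $P$ and $Q$ each contain at least $n/M$ punctures. Then $\bar P$ and $\bar Q$ are regular with constant $M^2$. The next section shows that almost all black hole states have regular configurations. We take $n$ large. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $M$, but never on $k$ or $n$.

For the $U(1)$ theory we take $k$ even and $k\ge\sqrt n$. The charges form $\mathbb Z_k$, so $\D^2=k$. As in the counting of \cite{dl,meissner}, puncture $i$ has charge $\pm2j_i$, and $W_i$ is the sum of these two charges. For a regular set $X$ of $N$ punctures, Fourier inversion gives
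\[
f_X(c)\le\sum_{l=0}^{k-1}\Big|\cos\frac{2\pi l}k\Big|^{N/M}\lesssim1+\frac k{\sqrt N}.
\]
For a regular configuration, keeping only the states whose charges add to zero in $\mathbb Z$ gives
\[
F\ge\frac{2k}\pi\int_0^{\pi/2}\prod_i\cos(2j_i\theta)\,d\theta\gtrsim\frac k{\sqrt n}.
\]
For the last step put $\theta=y/\sqrt n$. The integrand is bounded in modulus by $e^{-y^2/2M}$, and for bounded $y$ it differs from $\exp(-2y^2\sum j_i^2/n)$ by $o(1)$. Thus $F\asymp k/\sqrt n$, and (\ref{R}) shows that $R(\bar P)$ and $R(\bar Q)$ are bounded. Theorem~\ref{exact} gives
\begin{equation}\label{u1}
\gKP=\tfrac12\ln k+O(1),\qquad\gLW=\tfrac12\ln\frac k{\sqrt n}+O(1),\qquad\delta S=-\tfrac12\ln n+O(1).
\end{equation}

For the $SU(2)$ theory we allow every level $k\ge2$. Put $K=k+2$ and $\theta_l=\pi l/K$, and label the charges by $m=2j+1\in\{1,\dots,K-1\}$. They are self-dual, and
\[
d_m=\chi_m(\theta_1),\qquad\chi_m(\theta)=\frac{\sin m\theta}{\sin\theta},\qquad\pi_m=\frac2K\sin^2\theta_m,\qquad\D^2\asymp K^3 .
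\]
The Verlinde formula \cite{verlinde} reads
\begin{equation}\label{ver}
f_X(m)=\sum_{l=1}^{K-1}d_l\,\chi_l(\theta_m)\,\Phi_X(l),\qquad\Phi_X(l)=\prod_{i\in X}\frac{\chi_{m_i}(\theta_l)}{\chi_{m_i}(\theta_1)} .
\end{equation}
Each factor of $\Phi_X$ has modulus at most one, since it is an eigenvalue of a fusion matrix divided by the Perron-Frobenius eigenvalue. We compare (\ref{ver}) with the heat kernel of $SU(2)$,
\begin{equation}\label{heat}
h_t(\theta)=\sum_{l\ge1}l\,\chi_l(\theta)\,e^{-t(l^2-1)}=\frac{\sqrt\pi\,e^t}{4t^{3/2}}\sum_{r\in\mathbb Z}\frac{\theta+2\pi r}{\sin\theta}\,e^{-(\theta+2\pi r)^2/4t},
\end{equation}
where the second form follows by Poisson summation. It is a probability density for the measure $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$, and $h_t(\theta)\le h_t(0)\asymp\max(1,t^{-3/2})$. To a region we assign the time
\begin{equation}\label{tX}
t_X=\frac{2\pi^2}{3K^2}\sum_{i\in X}j_i(j_i+1),\qquad t=t_\Sigma .
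\end{equation}
A regular set of $N$ punctures has $t_X\asymp N/K^2$. We call $m$ \emph{allowed} if $m-1\equiv\sum_{i\in X}2j_i \pmod 2$.

\begin{lemma}\label{llt}
Let $X$ be a disc containing a regular set of $N$ punctures and no others. Then $f_X(m)=0$ unless $m$ is allowed, and for allowed $m$
\[
|f_X(m)-2h_{t_X}(\theta_m)|\lesssim h_{t_X}(0)/N .
\]
\end{lemma}

\begin{proof}
Under $l\to K-l$ a term of (\ref{ver}) is unchanged if $m$ is allowed, and changes sign otherwise. A term $l=K/2$ vanishes because $\chi_2(\pi/2)=0$. So for allowed $m$, $f_X(m)$ is twice the sum over $l<K/2$. The term $l=1$ equals $1$ both in this sum and in (\ref{heat}).

Let $l\ge2$, so that $\theta_l^2-\theta_1^2\ge\frac34\theta_l^2$. The function $\ln\cos\theta+\theta^2/2$ decreases on $[0,\pi/2)$. Keeping only the spins $\frac12$, we find that $e^{-t_X(l^2-1)}$ and, for $l<K/2$, $|\Phi_X(l)|$ are at most $e^{-3N\theta_l^2/8M}$. We claim that
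\begin{equation}\label{term}
\big|d_l\Phi_X(l)\mathbf 1_{l<K/2}-l\,e^{-t_X(l^2-1)}\big|\lesssim\frac lN\,e^{-N\theta_l^2/4M}.
\end{equation}
If $\theta_l>(MN)^{-1/4}$, this follows from $d_l\le l$ and $e^{-N\theta_l^2/8M}\lesssim1/N$. Otherwise $m_i\theta_l\le1$ for all $i$, and we can use $\ln\chi_m(\theta)=\ln m-(m^2-1)\theta^2/6+O(m^4\theta^4)$. This gives
\[
\Phi_X(l)=e^{-t_X(l^2-1)}\big(1+O(N\theta_l^4)\big),\qquad d_l=l\big(1+O(\theta_l^2)\big).
\]
The left side of (\ref{term}) is then $\lesssim l(\theta_l^2+N\theta_l^4)e^{-3N\theta_l^2/8M}$, which proves the claim. Finally $|\chi_l|\le l$, and $\sum_ll^2e^{-N\theta_l^2/4M}\lesssim(K^2/N)^{3/2}\lesssim h_{t_X}(0)$.
\end{proof}

For $0<s<t$ define
\begin{equation}\label{r}
r(s,t)=\frac2\pi\int_0^\pi\sin^2\theta\;h_s(\theta)\;\eta\Big(\frac{h_{t-s}(\theta)}{h_t(0)}\Big)\,d\theta .
\end{equation}

\begin{theorem}\label{sector}
For regular configurations, as $n\to\infty$ and uniformly in $k\ge2$,
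\begin{equation}\label{sec}
F=2h_t(0)\big(1+O(1/n)\big),\qquad R(X)=r(t_X,t)+o(1)\quad\text{for }X=\bar P,\bar Q .
\end{equation}
Uniformly for $x$ in compact subsets of $(0,1)$, the function $r(xt,t)$ is bounded and satisfies
\begin{equation}\label{rlim}
\lim_{t\to0}r(xt,t)=-\tfrac32\big[x+\ln(1-x)\big],\qquad\lim_{t\to\infty}r(xt,t)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Since $|\chi_l(\theta)-l|\le l(l^2-1)\theta^2/6$, we have $|h_t(\theta_1)-h_t(0)|\lesssim\theta_1^2t^{-5/2}\lesssim h_t(0)/n$. Lemma~\ref{llt} with $m=1$ then gives the formula for $F$.

Put $s=t_X$. The ratio $s/t$ stays away from $0$ and $1$, so $h_s(0)\asymp h_{t-s}(0)\asymp h_t(0)$. The same values of $m$ are allowed for $X$ and $\bar X$, and for these the lemma gives
\[
\mu_X(m)=\frac4K\sin^2\theta_m\Big[h_s(\theta_m)+O\Big(\frac{h_s(0)}n\Big)\Big],\qquad\frac{q_X(m)}q=\frac{h_{t-s}(\theta_m)}{h_t(0)}+O\Big(\frac1n\Big).
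\]
The second quantity is bounded. Since $\mu_X$ is a probability and $\eta$ is continuous, its error term changes $R(X)$ by $o(1)$. To prove uniformity it is enough to consider sequences with $s/t\to x\in(0,1)$ and $t\to\tau\in[0,\infty]$.

If $\tau=\infty$, then $h_{t-s}/h_t(0)\to1$ uniformly, and both $R(X)$ and $r(s,t)$ tend to zero. If $0<\tau<\infty$, then $K^2\asymp n\to\infty$. The allowed angles have spacing $2\pi/K$, and $R(X)$ is, up to $o(1)$, a Riemann sum for (\ref{r}).

If $\tau=0$, put $y=\theta/\sqrt t$. The spacing in $y$ is of order $n^{-1/2}$. By (\ref{heat}), uniformly for bounded $y$, $\mu_X$ divided by this spacing tends to
\[
g_x(y)=\frac{y^2e^{-y^2/4x}}{2\sqrt\pi\,x^{3/2}},
\]
and $h_{t-s}/h_t(0)$ tends to $u(y)=(1-x)^{-3/2}e^{-y^2/4(1-x)}$. The density $g_x$ has integral one on $(0,\infty)$, so no probability escapes to large $y$. The same statements hold for the probability measure $\frac2\pi\sin^2\theta\,h_s(\theta)d\theta$ in (\ref{r}). Hence $R(X)$ and $r(s,t)$ both tend to $\int g_x\,\eta(u)\,dy$. We have $g_xu=g_{x(1-x)}$, whose second moment is $6x(1-x)$. The integral is therefore $-\frac32\ln(1-x)-\frac32x$. Boundedness of $r$ follows from continuity and the two limits.
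\end{proof}

With Theorem~\ref{exact} this gives $2\gLW=\ln2h_t(0)+\Delta+o(1)$, with $\Delta$ bounded. We can also follow $\gLW$ as the inner disc shrinks.

\begin{proposition}\label{scale}
Keep the assumptions of a regular configuration, but let the regular set $P$ have any number $N\ge1$ of punctures. Then
\begin{equation}\label{run}
\gLW=\tfrac32\ln\max\big(1,k/\sqrt N\big)+O(1).
\end{equation}
\end{proposition}

\begin{proof}
The formula for $F$ in (\ref{sec}) did not use $P$. Together with the lemma it gives $q_{\bar Q}/q=f_Q/F\lesssim1$. By (\ref{R}) and (\ref{markov}), $R(X)\lesssim1$ for $X=P,B,AB,BC,\bar Q$, and $p_P\lesssim\mu_P$. Now
\[
\ln F+R(\bar P)=\sum_mp_P(m)\ln f_P(m)=D(p_P\|\pi)-R(P).
\]
By (\ref{sum}) and (\ref{Delta}), this quantity is $2\gLW+O(1)$. The middle expression is at most $\ln h_{t_P}(0)+O(1)$, which is the required upper bound.

If $N\ge K^2$, the lower bound follows from $D\ge0$. Otherwise put $s=N/K^2$. The Gibbs variational inequality gives
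\begin{equation}\label{gibbs}
D(p_P\|\pi)\ge-\frac{\langle1-\cos\theta_m\rangle_{p_P}}s-\ln\sum_m\pi_me^{-(1-\cos\theta_m)/s}.
\end{equation}
The sum is $\lesssim K^{-3}\sum_mm^2e^{-2m^2/N}\lesssim s^{3/2}$. The map $m\mapsto\chi_m(\theta_2)=d_m\cos\theta_m/\cos\theta_1$ is a character of the fusion ring, so
\[
\langle\cos\theta_m\rangle_{\mu_P}=\cos\theta_1\prod_{i\in P}\frac{\cos\theta_{m_i}}{\cos\theta_1}.
\]
For numbers $z_i\in[-1,1]$ one has $1-\prod z_i\le\sum(1-z_i)$. Thus $\langle1-\cos\theta_m\rangle_{\mu_P}\lesssim K^{-2}\sum_{i\in P}m_i^2\lesssim s$, and the same bound holds for $p_P$. We conclude that $D(p_P\|\pi)\ge-\frac32\ln s-O(1)$.
\end{proof}

The ground state value $\frac32\ln k$ is therefore found by an annulus around a few punctures. It falls as $\frac34\ln N$ until the annulus encloses about $k^2$ of them.

These values are not a consequence of using a mixed state.

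\begin{proposition}\label{pure}
Take a regular configuration with $d(Y)\le d(\Sigma)^{1/2-\epsilon}$ for a fixed $\epsilon>0$. For a uniformly random pure state in $\mathcal H$, the mean absolute deviation of $\gLW$ from its value in the mixed state is exponentially small in $n$.
\end{proposition}

\begin{proof}
We use the following theorem \cite{psw}. If a pure state is drawn uniformly from a subspace $\mathcal H\subset\mathcal H_1\otimes\mathcal H_2$, the mean trace-norm distance of its reduction to $\mathcal H_1$ from that of the maximally mixed state on $\mathcal H$ is at most $\dim\mathcal H_1/\sqrt{\dim\mathcal H}$.

Let $\mathcal H_1$ be the direct sum of the fusion spaces of $Y$ over the pairs $(c,e)$ that occur, and $\mathcal H_2$ the corresponding sum for $P\cup Q$. All charges are $O(n)$, so there are $O(n^2)$ pairs. Also $N_Y(c,e)\le d(Y)\min(d_c/d_e,d_e/d_c)\le d(Y)$. By (\ref{sec}), $\dim\mathcal H\gtrsim n^{-3/2}d(\Sigma)$. The mean distance is thus $\lesssim n^{11/4}d(\Sigma)^{-\epsilon}$, and $d(\Sigma)\ge2^{n/2M}$.

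The distance does not grow on restriction to $AB$, $BC$ or $B$. All dimensions are $e^{O(n)}$ and $\ln d_c=O(\ln n)$. By the Fannes inequality \cite{fannes}, a distance $\xi$ changes each entropy (\ref{bkp}) by $O(n\xi+\sqrt\xi)$, which proves the claim.
\end{proof}

\section{The topological order and the logarithmic correction for 4D black holes}

We now sum over the spins. Let $a=a_H/(8\pi\beta l_p^2)$, where $a_H$ is the horizon area and $\beta$ the Immirzi parameter. In these units a puncture has area $a_m=\sqrt{j(j+1)}=\frac12\sqrt{m^2-1}$. The $SU(2)$ microcanonical ensemble \cite{enp,enpp} contains all ordered sequences $(m_1,\dots,m_n)$ with $n\ge1$, $2\le m_i\le K-1$ and $A_n=\sum_ia_{m_i}\le a$. Each sequence has weight $\dim\mathcal H$, and $S=\ln\sum\dim\mathcal H$.

Fix $0<x\le x'<1$. Let $P$ contain the first $\lfloor xn\rfloor$ punctures and $Q$ those after number $\lfloor x'n\rfloor$. The remaining punctures may lie anywhere in the annulus. Since the bulk records the spins, we evaluate the entropies for each sequence, and from now on $\gKP$ and $\gLW$ denote their ensemble averages. Define $\lambda_k$, $\sigma_k$ and $\tau$ by
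\begin{equation}\label{lam}
w_m=d_me^{-\lambda_ka_m},\qquad\sum_{m=2}^{K-1}w_m=1,\qquad\sigma_k=\frac{\sum_mw_ma_m^2}{\sum_mw_ma_m},\qquad\tau=\frac{2\pi^2\sigma_ka}{3K^2}.
\end{equation}
Constants may now depend on $x$ and $x'$.

\begin{theorem}\label{bh}
As $a\to\infty$, the three relations (\ref{main}) hold uniformly in $k\ge2$. More precisely,
\begin{equation}\label{cross}
2\gLW=\ln2h_\tau(0)+\bar\Delta+o(1),\qquad0\le\bar\Delta\le r\big((1-x)\tau,\tau\big)+r(x'\tau,\tau),
\end{equation}
and the upper bound on $\bar\Delta$ is attained when $x=x'$.
\end{theorem}

\begin{proof}
From $w_2\le1$, $d_2\ge\sqrt2$ and $d_m\le m$ we get $\ln2/\sqrt3\le\lambda_k\le\lambda_\infty$, where $\sum_{m\ge2}me^{-\lambda_\infty a_m}=1$. Hence $w_2$ is bounded below and $w_m$ has exponential tails, both uniformly in $k$. Let $m_1,m_2,\dots$ be independent with law $w$, and let $q_n$ be the ratio (\ref{dS}) for the first $n$ of them, with $q_n=0$ if there is no state. Then
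\begin{equation}\label{ren}
e^{S-\lambda_ka}=\sum_n\mathbb E\Big[e^{-\lambda_k(a-A_n)}\,q_n\,\mathbf 1_{A_n\le a}\Big].
\end{equation}
Only $n\le2a/\sqrt3$ contributes.

Call a sequence \emph{typical} if $A_n\ge a-a^{2/3}$ and if the sums of $\mathbf 1_{m=2}$, $a_m$, $a_m^2$ and $m^4$ over each of $\Sigma,P,Q$ are within $a^{2/3}$ of their means. By the Marcinkiewicz-Zygmund inequality, the 24th moment of each centered sum is $O(a^{12})$. A larger deviation therefore has probability $O(a^{-4})$ for each $n$. Since $q_n\le1$, the atypical sequences contribute $O(a^{-3})$ to (\ref{ren}), including those with $A_n<a-a^{2/3}$.

A typical sequence with half-odd total spin has $q_n=0$. One with integer total spin is a regular configuration, with $M$ independent of $k$ and $a$. It has $n\asymp a$, and its times are
\[
t=\tau(1+o(1)),\qquad t_{\bar P}=(1-x)\tau(1+o(1)),\qquad t_{\bar Q}=x'\tau(1+o(1)).
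\]
Relative changes of size $o(1)$ in the times change $\ln h_t(0)$ and $r$ by $o(1)$, uniformly. This follows from continuity and the limits at $t\to0,\infty$ in (\ref{heat}) and (\ref{rlim}). So Theorem~\ref{sector} gives
\[
e^{S-\lambda_ka}=\frac{2h_\tau(0)}{\D^2}\,\big(1+o(1)\big)\,U+O(a^{-3}),
\]
where $U$ is the sum (\ref{ren}) with $q_n$ replaced by the indicator of integer total spin.

We show that $U\asymp1$. Successive values of $A_n$ differ by at least $\sqrt3/2$, so $U\le(1-e^{-\lambda_k\sqrt3/2})^{-1}$. For the same reason, the probability that the sequence $A_n$ jumps over the interval $(a-L-1,a-1]$ is at most $\sum_{i\ge0}\mathrm{Prob}(a_m>L+i\sqrt3/2)$. This is below $\frac12$ for some constant $L$. At the first $A_n$ in that interval the total spin is either an integer, or becomes one after a further spin $\frac12$, which keeps the area below $a$. Hence $U\ge\frac12w_2e^{-\lambda_k(L+1)}$. Since $h_\tau(0)/\D^2\asymp\min(k,\sqrt a)^{-3}\gtrsim a^{-3/2}$, we obtain
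\begin{equation}\label{count}
S=\lambda_ka+\ln h_\tau(0)-2\ln\D+O(1).
\end{equation}
It also follows that the atypical sequences have probability $O(a^{-3/2})$ in the microcanonical ensemble.

For any sequence with $\mathcal H\ne0$, Theorem~\ref{exact} and (\ref{R}) show that both entropies differ from $\ln\D$ by at most $2|\delta S|$, and $|\delta S|\le\sum_i\ln m_i\le2a$. The atypical sequences therefore change the averages by $O(a^{-1/2})$. On the typical ones, Theorems~\ref{exact} and \ref{sector} give (\ref{cross}) and $\gKP=\ln\D+O(1)$. The relations (\ref{main}) now follow from (\ref{count}), $\D^2\asymp k^3$ and $h_\tau(0)\asymp\max(1,k/\sqrt a)^3$.
\end{proof}

For $x=x'$ the formula for $\gLW$ in (\ref{main}) also holds if the spins are not recorded, that is, if (\ref{KL}) is evaluated on the averaged distribution. The upper bound follows from the convexity of relative entropy. For the lower bound use (\ref{gibbs}) with $s=a/K^2\le1$, which is linear in $p_P$. Typical sequences contribute $O(s)$ to $\langle1-\cos\theta_m\rangle$, and atypical ones contribute $O(a^{-3/2}\cdot a^2/K^2)$.

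There are three regimes.

If $k^2/a\to\infty$, the horizon keeps a diverging topological entanglement entropy on its largest scale. For $x=x'$, Eqs.~(\ref{heat}), (\ref{rlim}) and (\ref{cross}) give
\begin{equation}\label{const}
\gLW=\frac34\ln\frac{3k^2}{e\,\sigma_\infty\,x(1-x)\,a}-\frac54\ln2\pi+o(1).
\end{equation}
This includes the usual choice $k\propto a$. Since $0\le m-d_m\le m^3\theta_1^2/6$, we have $\lambda_k=\lambda_\infty+O(k^{-2})$. With $\beta=\lambda_\infty/2\pi$ the area term is then $S_{BH}=a_H/4l_p^2$, up to $o(1)$. For annuli of any thickness,
\[
\gKP=\tfrac32\ln S_{BH}+O(1),\qquad\gLW=\tfrac34\ln S_{BH}+O(1),\qquad S=S_{BH}-\tfrac32\ln S_{BH}+O(1).
\]

If $k^2/a$ tends to a positive constant, $\gLW$ stays finite and is described by (\ref{cross}).

If $k^2/a\to0$, then $\gLW\to\frac12\ln2$ for every such annulus. Only the information whether the enclosed spin is integer or half-odd remains. The value of $\gKP$ does not detect this loss. As (\ref{disc}) shows, it is fixed up to $O(1)$ by the Chern-Simons vacuum along the cuts.

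Finally, the correction $-3\ln\min(k,\sqrt a)$ equals $-\gKP+O(1)$ exactly when $k\asymp a$ or $k$ is bounded. So the identification of \cite{wang1,wang2} is correct for the Kitaev-Preskill entropy at the level considered there, and fails for every other growth of the level. At $k\asymp a$ the punctures screen half of the topological entanglement, so that $2(\gKP-\gLW)=\gKP+O(1)$. By (\ref{u1}), the same is true for regular $U(1)$ configurations with $k\asymp n$.

\section{Conclusion}

We have calculated the topological entanglement entropy of the black hole horizon with its punctures included. First, for any anyon model, the Levin-Wen entropy is bounded below by $\ln\D+\frac12\delta S$, and the remainder is controlled by two relative entropies. Second, for the $SU(2)$ black hole this remainder is bounded at all levels. The logarithmic correction is then minus twice the difference between the Kitaev-Preskill and Levin-Wen entropies. At the usual level the Levin-Wen entropy is $\frac34\ln S_{BH}+O(1)$. It has the same value in typical pure states when the annulus carries less than half of the entropy. In this entropic sense the black hole has topological order on the scale of the horizon, and the non-Abelian part of this order disappears when $k\ll\sqrt a$.

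The results rest on the Chern-Simons description of the horizon and on the entropy formula (\ref{bkp}). They concern the horizon only. Whether the bulk solutions of the Hamiltonian constraint have topological order, as also suggested in \cite{wang1}, is not decided here.

\end{document}
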